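\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\bV}{\overline{V}}

\begin{document}

\title{Propagation of chaos with singular potentials:\\ A short proof via a pair corrector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the recent derivation by Nam and Nguyen of the Vlasov equation from an $N$-particle system with vanishing noise and forces bounded by $|x|^{-\alpha-1}$, where $0\le \alpha<(d-1)/2$ and $d\ge 2$. The argument consists of one energy estimate for the dual cumulants, closed by taking a maximum over $O(\log N)$ levels, and one telescoping sum built from a two-particle corrector. It uses no compactness, limiting hierarchy, time-ordered expansion or phase-mixing estimate. It also upgrades the convergence of the marginals against test functions to convergence in $L^1$, uniformly in time.
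\end{abstract}

\tableofcontents

\section{Introduction}

The Vlasov equation is meant to describe a large system of classical particles, each of which feels many weak forces. To justify it, one has to show that a fixed number of particles, independent at time zero, stay almost independent at later times. This propagation of chaos is delicate for singular forces, because a close encounter of two particles is poorly described by an averaged field.

Lipschitz forces were treated in \cite{BH,Dob}, bounded forces in \cite{JW}, mildly singular forces in \cite{HJ}, and the Coulomb force with an $N$-dependent cut-off in \cite{LP}. For repulsive Coulomb forces at a fixed positive temperature, see \cite{BJS,FW}. Bresch, Duerinckx and Jabin \cite{BDJ} reached all locally square-integrable forces by studying the cumulants of a bounded solution to the backward Liouville equation. Their method has been taken beyond square integrability in two ways. Duerinckx and Jabin \cite{DJ} use kinetic regularization and cover the two-dimensional Coulomb force, even without noise. Nam and Nguyen \cite{NN} use a Morawetz multiplier and a vanishing noise, and cover a larger range which contains every sub-Coulomb force in three dimensions. To our knowledge, theirs is the only available proof in that range.

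The purpose of this paper is to simplify that proof. We keep the duality of \cite{BDJ} and the multiplier of \cite{NN}. We then replace the linear theory and the bootstrap of \cite[Sections 3--5]{NN} by a single energy estimate, and the compactness and uniqueness arguments of \cite[Section 6]{NN} by a telescoping sum at finite $N$.

\subsection{Newton and Vlasov equations}

Let $d\ge2$ and $\DD=\RR^d\times\RR^d$. The particles $z_i=(x_i,v_i)\in\DD$, $1\le i\le N$, move according to
$$
dx_i=v_i\,dt,\qquad dv_i=b_i\,dt+\sqrt{2\nu_N}\,dB_i,\qquad b_i=\frac1{N-1}\sum_{j\ne i}K(x_i-x_j),
$$
where the $B_i$ are independent Brownian motions and $K:\RR^d\to\RR^d$ is measurable with
\begin{equation}\label{Riesz}
|K(x)|\le \frac{C_K}{|x|^{\alpha+1}},\qquad 0\le\alpha<\frac{d-1}{2}.
\end{equation}
For independent initial data, the Liouville equation reads
\begin{equation}\label{Liouville}
\partial_tF_N+\sum_{i=1}^N\big(v_i\cdot\nabla_{x_i}+b_i\cdot\nabla_{v_i}-\nu_N\Delta_{v_i}\big)F_N=0,\qquad F_N(0)=f_0^{\otimes N}.
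\end{equation}
By a solution we mean any nonnegative distributional solution $F_N\in L^\infty([0,T]\times\DD^N)$ which is symmetric in the particles, weak-$*$ continuous in time, and of mass at most one. Solutions exist: regularize $K$, use the maximum principle, and take a weak-$*$ limit. We need neither uniqueness nor conservation of mass.

We compare the marginals $F_{N,k}=\int F_N\,dz_{k+1}\cdots dz_N$ with the tensor powers of a solution to the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+v\cdot\nabla_xf+K[f]\cdot\nabla_vf=0,\qquad K[f]=K\star\int_{\RR^d} f\,dv,\qquad f(0)=f_0.
\end{equation}

\subsection{Main result}

\begin{theorem}[Convergence of the marginals]\label{theo-main}
Let $d\ge2$ and let $K$ satisfy \eqref{Riesz}. Let $f_0$ be a probability density with $\|\nabla_{x,v}(f_0^\epsilon)\|_{L^\infty}<\infty$ for some $\epsilon\in(0,1/4]$, and let $f$ be a compactly supported $C^4$ solution to \eqref{Vlasov} on $[0,T]$. Assume that $\nu_N=N^{-\delta}$ with $\delta\in(1/2,1)$, or more generally that
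\begin{equation}\label{noise}
\nu_N\sqrt N\to0,\qquad \frac{\nu_NN}{(\log N)^4}\to\infty .
\end{equation}
Then, for any solutions $F_N$ to \eqref{Liouville} and every $k\ge1$,
\begin{equation}\label{mainconv}
\lim_{N\to\infty}\ \sup_{t\in[0,T]}\big\|F_{N,k}(t)-f(t)^{\otimes k}\big\|_{L^1(\DD^k)}=0 .
\end{equation}
\end{theorem}

This covers all the dimensions, forces, data, times and noise levels of \cite[Theorem 1.1]{NN}. The force need not be odd.

The mode of convergence calls for a comment. The conclusion of \cite{NN} is worded as weak convergence in $L^2([0,T]\times\DD^k)$. What is proved under that name, in \cite[Section 6]{NN}, is
\begin{equation}\label{weakconv}
\langle F_{N,k}-f^{\otimes k},\psi^{\otimes k}\rangle_{L^2([0,T]\times\DD^k)}\to0\qquad\text{for all }\psi\in C_c^\infty([0,T]\times\DD).
\end{equation}
The convergence \eqref{mainconv} implies \eqref{weakconv}, with any bounded measurable function in place of $\psi^{\otimes k}$. It also implies that $\min\{F_{N,k},\lambda\}\to f^{\otimes k}$ strongly in $L^2$ for every $\lambda\ge\|f\|_{L^\infty}^k$. By the Banach--Steinhaus theorem, extending \eqref{weakconv} to all square-integrable test functions is equivalent to a bound on $\|F_{N,k}\|_{L^2}$ uniform in $N$. No such bound is proved in \cite{NN}, and we do not prove one either.

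\subsection{Outline of the proof}

Think of $\Phi_N(t,z_1,\dots,z_N)\in[0,1]$ as the probability that the system, started from the given state at time $t$, ends in a prescribed bad set. We show that if the mean of $\Phi_N$ under $f^{\otimes N}$ tends to zero at the final time, then it does so at time zero. In Le Cam's terminology, $F_N(t)$ is contiguous to $f(t)^{\otimes N}$. The theorem then follows from the law of large numbers. General bounded observables also appear in \cite{DJ}, where they serve to identify fluctuations.

\bigskip
\noindent{\bf Hierarchy of cumulants.} As in \cite{BDJ}, we expand $\Phi_N$ into normalized cumulants $C_n$, which are bounded in $L^2(f^{\otimes n})$ by orthogonality. We test their equations only against functions with zero mean in each variable. This is the projected hierarchy of \cite[Lemma 4.1]{BDJ}, and its derivation takes a few lines.

\bigskip
\noindent{\bf Morawetz-type estimate.} From \cite{NN} we take the multiplier $x\cdot v/|x|^\theta$ in the relative coordinates of two particles, whose kinetic use goes back to Lions and Perthame \cite{LiPe}. We also take from \cite{NN} the idea of absorbing the loss of a velocity derivative by the noise. We apply the multiplier to one pair only, and every error is then handled by the Cauchy--Schwarz inequality. We ask only that the weighted norm of $C_n$ be $O(2^n)$. This bound is trivial for $n>\log_2N$, and for smaller $n$ it follows by looking at the worst level.

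\bigskip
\noindent{\bf Pair corrector.} The mean $C_0$ is driven by $C_2$, which is driven by $C_4$, and so on. We choose one function $W(t,z_1,z_2)$ for which these couplings cancel in the time derivative of
$$
\sum_{\ell=0}^L\frac{\sqrt{(2\ell)!}}{\ell!}\,\langle C_{2\ell},W^{\otimes\ell}\rangle .
$$
The sum is a classical analogue of the pair-excitation ansatz for bosons \cite{GMM}, and it does the work of the Dyson series in \cite{NN}. The required $L^2$ bound on $W$ comes from the same Morawetz inequality, now integrated along two Vlasov characteristics. This replaces the straightening of characteristics and the $TT^*$ argument of \cite{NN}.

\bigskip
\noindent{\bf Organization of the paper.} Section \ref{sec:duality} sets up the dual problem and its cumulants. Section \ref{sec:weighted} contains the energy estimate. In Section \ref{sec:proof} we construct the corrector and prove Theorem \ref{theo-main}. No result of \cite{BDJ,DJ,NN} is used without proof.

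\bigskip
\noindent{\bf Notations.} We write $[n]=\{1,\dots,n\}$, $\nu=\nu_N$, $\nabla_i=\nabla_{v_i}$, $\Delta_i=\Delta_{v_i}$, $x_{ij}=x_i-x_j$ and $v_{ij}=v_i-v_j$. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $d,\alpha,C_K,f,T$. We always take $N$ large.

\section{Duality approach}\label{sec:duality}

In this section we set up the framework of \cite{BDJ} in the form that we need. Fix a closed ball $\BB\subset\DD$ whose interior contains the supports of all $f(t)$. At each time $t$, set
$$
\langle u,\psi\rangle=\int_{\DD^N}u\psi\,f(t)^{\otimes N},\qquad \|u\|^2=\langle u,u\rangle,\qquad P_iu=\int_\DD u\,f(t,z_i)\,dz_i,\qquad Q_i=1-P_i .
$$
A function of fewer variables is regarded as a function on $\DD^N$, and only its values on $\BB^N$ matter. By \eqref{Vlasov}, the transport operator
$$
\cT=\partial_t+\sum_{i=1}^N\big(v_i\cdot\nabla_{x_i}+K[f](x_i)\cdot\nabla_i\big)
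$$
commutes with every $P_i$. In particular, $\frac{d}{dt}\langle u,1\rangle=\langle\cT u,1\rangle$. Since $K\in L^1+L^\infty$, the field $K[f]$ is bounded together with four derivatives.

\subsection{Dual problem}

To work with classical solutions, we regularize the force in the dual problem. Let $K^m\in C_c^\infty$ be the convolution of $K1_{\{1/m<|x|<m\}}$ with a standard mollifier supported in $\{|x|\le1/m\}$. Then $K^m\to K$ almost everywhere, and $K^m$ satisfies \eqref{Riesz} with the constant $2^{\alpha+1}C_K$. Put
$$
\tK_{ij}=K^m(x_{ij})-K^m[f](x_i),\qquad R_{ij}=\tK_{ij}\cdot\nabla_i,
$$
so that $P_j\tK_{ij}=0$. A \emph{dual sequence} consists of integers $m=m(N)\to\infty$, times $t_N\in(0,T]$, and symmetric functions $\Phi_N$, of class $C^1$ in $t$ and $C^2$ in $z$, such that
\begin{equation}\label{dual}
\cT\Phi_N+\nu\sum_{i=1}^N\Delta_i\Phi_N+\frac1{N-1}\sum_{i\ne j}R_{ij}\Phi_N=0,\qquad 0\le\Phi_N\le1\qquad\text{on }[0,t_N]\times\BB^N .
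\end{equation}
Formally, $\int\Phi_NF_N$ is constant in time. The next proposition is the rigorous version of this fact, and it is the only place where the equation for $F_N$ is used.

\begin{proposition}\label{prop-dual}
Let $t_N\in(0,T]$, and let $\phi_N\in C_c^\infty(\DD^N)$ be symmetric with $0\le\phi_N\le1$. There is a dual sequence such that $\Phi_N(t_N)=1-\phi_N$ and
\begin{equation}\label{dualineq}
1-\int\phi_NF_N(t_N)\le\int\Phi_N(0)f_0^{\otimes N}+\frac1N .
\end{equation}
\end{proposition}

\begin{proof}
Here $N$ is fixed, constants may depend on it, and $L^2$ refers to Lebesgue measure. Let $\cG=\sum_i(v_i\cdot\nabla_{x_i}+b_i\cdot\nabla_i+\nu\Delta_i)$. Define $\cG^m$ in the same way, with the bounded drift $b_i^m=K[f](x_i)+\frac1{N-1}\sum_{j\ne i}\tK_{ij}$. Take a smooth symmetric $a:\DD^N\to[0,1]$ which vanishes on $\BB^N$ and equals one outside a compact set $\Lambda$. The Feynman--Kac formula (see \cite[Chapter 2]{Krylov}) gives a classical solution of
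$$
(\partial_t+\cG^m)\Psi^m=ma\Psi^m,\qquad\Psi^m(t_N)=\phi_N,
$$
which is symmetric, takes values in $[0,1]$, and has Gaussian decay. Multiplying by $\Psi^m$, we get
$$
\int_0^{t_N}\!\!\int\big(\nu|\nabla_v\Psi^m|^2+ma|\Psi^m|^2\big)\le\frac12\int\phi_N^2 .
$$
Hence $\nabla_v\Psi^m$ is bounded in $L^2$. Outside $\Lambda$, we have $\Psi^m\to0$ strongly and therefore $\nabla_v\Psi^m\rightharpoonup0$ weakly in $L^2$ as $m\to\infty$.

Take two smooth cut-offs with values in $[0,1]$. The first, $\zeta$, has compact support and equals one near $\Lambda$. The second is $\chi=\prod_{i<j}\chi_0(x_{ij}/r)$, where $\chi_0(x)=0$ for $|x|\le1$ and $\chi_0(x)=1$ for $|x|\ge2$. We test \eqref{Liouville} against $\zeta\chi\Psi^m$, using
$$
\begin{aligned}
(\partial_t+\cG)(\zeta\chi\Psi^m)={}&\zeta\chi\,ma\Psi^m+\zeta\chi\,(b-b^m)\cdot\nabla_v\Psi^m\\
&+\chi\big(\Psi^m\cG\zeta+2\nu\nabla_v\zeta\cdot\nabla_v\Psi^m\big)+\zeta\Psi^m\,v\cdot\nabla_x\chi .
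\end{aligned}
$$
Consider the integrals of these four terms against the bounded function $F_N$. The first is nonnegative. The second tends to zero as $m\to\infty$, since $b^m\to b$ in $L^2$ on the support of $\zeta\chi$. The third tends to zero because it is supported outside $\Lambda$. The fourth is $O(r^{d-1})$, uniformly in $m$. Since also $\int(1-\chi)f_0^{\otimes N}=O(r^d)$, we obtain
$$
\int\phi_NF_N(t_N)\ge\limsup_{m\to\infty}\int\Psi^m(0)f_0^{\otimes N}-O(r^{d-1}).
$$
Let $r\to0$, and take $\Phi_N=1-\Psi^m$ with $m\ge N$ large enough.
\end{proof}

\subsection{Cumulant equations}

Consider a dual sequence. For $S\subset[N]$ let $\Pi_S=\prod_{i\in S}Q_i\prod_{i\notin S}P_i$. These are mutually orthogonal projections which sum to the identity, as in Hoeffding's decomposition \cite{Hoe}. We call $\psi(z_1,\dots,z_n)$ \emph{centered} if $\psi=\Pi_{[n]}\psi$. The cumulants are
$$
C_S=\binom N{|S|}^{1/2}\Pi_S\Phi_N,\qquad C_n=C_{[n]} .
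$$
Thus $C_0=\langle\Phi_N,1\rangle$, each $C_n$ is symmetric, and $C_S$ is $C_{|S|}$ evaluated at $(z_i)_{i\in S}$.

\begin{lemma}\label{lem-apriori}
We have $\|C_n\|\le\|\Phi_N\|\le1$. If $g$ depends only on $\ell$ of the variables $z_1,\dots,z_n$, then
\begin{equation}\label{mixed}
\|gC_n\|\le(4N)^{\ell/2}\|g\| .
\end{equation}
\end{lemma}

\begin{proof}
Orthogonality and symmetry give $\sum_n\|C_n\|^2=\|\Phi_N\|^2$. Now freeze $z_1,\dots,z_\ell$, and apply the same identity in the other $N-\ell$ variables to $Q_1\cdots Q_\ell\Phi_N$, which is bounded by $2^\ell$. This gives
$$
P_{\ell+1}\cdots P_N(C_n^2)\le4^\ell\binom Nn\Big/\binom{N-\ell}{n-\ell}\le(4N)^\ell,
$$
and \eqref{mixed} follows by symmetry.
\end{proof}

\begin{proposition}\label{prop-hier}
Let $0\le n\le N-2$, $p=n+1$ and $q=n+2$. For every bounded centered $\psi(z_1,\dots,z_n)$,
\begin{equation}\label{hier}
-\langle\cT C_n,\psi\rangle=I_1+\dots+I_7,
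\end{equation}
where, with $i,j$ ranging over $[n]$ and empty sums omitted,
\begin{align*}
I_1&=\nu\sum_i\langle\Delta_iC_n,\psi\rangle,
&I_2&=\frac1{N-1}\sum_{i\ne j}\langle R_{ij}C_n,\psi\rangle,\\
I_3&=\nu\sqrt{p(N-n)}\,\langle\Delta_pC_{n+1},\psi\rangle,
&I_4&=\frac{\sqrt{p(N-n)}}{N-1}\sum_i\langle(R_{ip}+R_{pi})C_{n+1},\psi\rangle,\\
I_5&=\frac{\sqrt{N-n+1}}{\sqrt n\,(N-1)}\sum_{i\ne j}\langle R_{ij}C_{[n]\setminus\{j\}},\psi\rangle,
&I_6&=\frac{N-n}{N-1}\sum_j\langle R_{pj}C_{[p]\setminus\{j\}},\psi\rangle,
\end{align*}
$$
I_7=\frac{\sqrt{pq(N-n)(N-n-1)}}{N-1}\,\langle R_{pq}C_{n+2},\psi\rangle .
$$
\end{proposition}

\begin{proof}
Pair \eqref{dual} with $\binom Nn^{1/2}\psi$ and expand $\Phi_N=\sum_S\Pi_S\Phi_N$. For $i\ne j$ in $[N]$, the operator $R_{ij}$ commutes with $P_l$ when $l\notin\{i,j\}$, and it annihilates functions independent of $z_i$. Hence $\langle R_{ij}\Pi_S\Phi_N,\psi\rangle$ vanishes unless
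$$
S=[n]\cup\{i,j\}\qquad\text{or}\qquad S=([n]\cup\{i\})\setminus\{j\}.
$$
By symmetry, indices outside $[n]$ may be renamed $p$ and $q$. The first choice of $S$ gives $I_2$, $I_4$ or $I_7$, according as none, one or both of $i,j$ lie outside $[n]$. The second choice gives zero if $j\notin[n]$, because $P_j\tK_{ij}=0$. For $j\in[n]$, it gives $I_5$ if $i\in[n]$ and $I_6$ otherwise. In the same way, $\Delta_i$ requires $S=[n]\cup\{i\}$, which gives $I_1$ and $I_3$. The coefficients come from counting the outside indices and from $\binom Nn/\binom N{n+1}=p/(N-n)$.
\end{proof}

\section{Weighted estimates}\label{sec:weighted}

In this section we bound the cumulants near the singularity. Since $\alpha<(d-1)/2$, we can fix $\theta\in(0,1)$ with $\theta^2>2\alpha+2-d$. Define
$$
w_{ij}=1+\frac{|v_{ij}|^2}{|x_{ij}|^\theta},\qquad X_n(t)=\|\sqrt{w_{12}}\,C_n\|,\qquad Y_n(t)=\sqrt\nu\,\|\nabla_1C_n\| .
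$$

\begin{proposition}\label{prop-key}
For every dual sequence and all large $N$,
\begin{equation}\label{key}
\int_0^{t_N}(X_n^2+Y_n^2)\,dt\lesssim4^n,\qquad1\le n\le n_0:=\lceil\log_2N\rceil .
\end{equation}
\end{proposition}

\subsection{Two-particle estimates}

Where $f>0$, put
$$
\sigma_i=\frac{\nabla_vf}{f}(z_i),\qquad\beta_i=\frac{\Delta_vf}{f}(z_i),\qquad V_{ij}=\tK_{ij}\cdot\sigma_i .
$$

\begin{lemma}\label{lem-weights}
We have $|\nabla_vf|+|\Delta_vf|\lesssim\sqrt f$, and hence $\|\sigma_i\|+\|\beta_i\|\lesssim1$. Moreover, on $\BB^2$,
\begin{equation}\label{weights}
P_iw_{ij}+P_jw_{ij}+P_j\Big(\frac{|\tK_{ij}|^2}{w_{ij}}\Big)+P_i\Big((1+|\sigma_i|^2)\frac{|\tK_{ij}|^2}{w_{ij}}\Big)\lesssim1 .
\end{equation}
The same holds with $K$ in place of $K^m$.
\end{lemma}

\begin{proof}
The function $f_0^{1/4}$ is Lipschitz, and $f^{1/4}$ is transported by a bi-Lipschitz flow. So $f(t)^{1/4}$ is Lipschitz uniformly in $t$, which gives $|\nabla_vf|\lesssim f^{3/4}\lesssim\sqrt f$. For $h>f(z)^{1/4}$ and a unit vector $e$, it also gives $f(z\pm he)\lesssim h^4$. By Taylor's formula,
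$$
h^2\partial_e^2f(z)=f(z+he)+f(z-he)-2f(z)+O(h^4)=O(h^4).
$$
Letting $h\downarrow f(z)^{1/4}$, we find $|\Delta_vf|\lesssim\sqrt f$.

In particular, $(1+|\sigma_i|^2)f(z_i)$ is bounded and supported in $\BB$. Since $w_{ij}\ge(w_{ij}-1)^\theta$, we have on $\BB^2$
\begin{equation}\label{domination}
\frac{|\tK_{ij}|^2}{w_{ij}}\lesssim|x_{ij}|^{\theta^2-2\alpha-2}\,|v_{ij}|^{-2\theta}.
\end{equation}
The right-hand side is locally integrable in $(x_{ij},v_{ij})$, because $2\alpha+2-\theta^2<d$ and $2\theta<d$. So is $w_{ij}$, and \eqref{weights} follows.
\end{proof}

By symmetry and \eqref{weights}, for $|S|=n$ and $i\ne j$ we have
\begin{equation}\label{anypair}
\|\sqrt{w_{ij}}\,C_S\|=X_n\ \text{ if }i,j\in S,\qquad\|\sqrt{w_{ij}}\,C_S\|\lesssim\|C_n\|\le\min\{1,X_n\}\ \text{ otherwise}.
\end{equation}

\begin{lemma}\label{lem-R}
Let $u,\psi$ and their velocity gradients be bounded on $\BB^N$. Then
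\begin{equation}\label{ibp}
\langle R_{ij}u,\psi\rangle=-\langle u,\tK_{ij}\cdot(\nabla_i\psi+\sigma_i\psi)\rangle,
\end{equation}
and
\begin{align}
|\langle R_{ij}u,\psi\rangle|&\lesssim\|\sqrt{w_{ij}}\,u\|\,\|\psi\|&&\text{if $\psi$ does not depend on $z_i$},\label{Ra}\\
|\langle R_{ij}u,\psi\rangle|&\lesssim\|\sqrt{w_{ij}}\,u\|\,\big(\|\nabla_i\psi\|+\|\sigma_i\psi\|\big)&&\text{if $\psi$ does not depend on $z_j$},\label{Rb}\\
|\langle R_{ij}u,\psi\rangle|&\lesssim\|\nabla_iu\|\,\|\sqrt{w_{ij}}\,\psi\|&&\text{if $u$ does not depend on $z_j$}.\label{Rc}
\end{align}
\end{lemma}

\begin{proof}
The identity is an integration by parts in $v_i$. For \eqref{Ra} and \eqref{Rb}, apply the Cauchy--Schwarz inequality with weight $w_{ij}$ to its right-hand side, and integrate out the missing variable by \eqref{weights}. For \eqref{Rc}, do the same with its left-hand side.
\end{proof}

Finally, consider the Morawetz multiplier $\varphi=x_{12}\cdot v_{12}/|x_{12}|^\theta$, which belongs to $W^{1,1}_{\rm loc}$. On $\BB^2$ it satisfies $|\varphi|+|\nabla_i\varphi|\lesssim1$, $\Delta_i\varphi=0$, and
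\begin{equation}\label{Morawetz}
\cT\varphi=\frac{|v_{12}|^2}{|x_{12}|^\theta}-\theta\,\frac{(x_{12}\cdot v_{12})^2}{|x_{12}|^{\theta+2}}+O(1)\ge(1-\theta)\,w_{12}-O(1).
\end{equation}

\subsection{Energy estimate}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $1\le n\le n_0$ and $\eta=(\nu N)^{-1/2}$.

\medskip
\noindent\emph{Step 1: the test function.} For $n\ge2$, let $M=M_0+\varphi$, with a constant $M_0$ such that $M\ge1$ on $\BB^2$, and set
$$
h_1=P_1(MC_n),\qquad h_2=Q_1P_2(MC_n).
$$
For $n=1$, let $M=1$ and $h_1=h_2=0$. In both cases $h_l$ does not depend on $z_l$, and
$$
\psi:=\Pi_{[n]}(MC_n)=MC_n-h_1-h_2 .
$$
By Jensen's inequality and Lemma \ref{lem-weights}, multiplication by $M$ and the projections $P_l$ are bounded for each of the three norms $\|u\|$, $\|\sqrt{w_{ij}}\,u\|$ and $\|u\|+\|\nabla_iu\|+\|\sigma_iu\|$. Also $\|\sigma_iC_n\|\lesssim\sqrt N$ by \eqref{mixed}. So for $h\in\{\psi,h_1,h_2\}$, $i\in[n]$ and $j\ne i$,
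\begin{equation}\label{testbounds}
\|h\|\lesssim1,\qquad\|\sqrt{w_{ij}}\,h\|\lesssim X_n,\qquad\|\nabla_ih\|+\|\sigma_ih\|\lesssim\sqrt N\,(1+\eta Y_n).
\end{equation}
Since $\cT C_n$ is centered, $\langle\cT C_n,MC_n\rangle=\langle\cT C_n,\psi\rangle$. Thus \eqref{hier} and \eqref{Morawetz} give
\begin{equation}\label{energy}
\frac12\frac d{dt}\langle MC_n,C_n\rangle\ge\frac{1-\theta}2X_n^2-O(1)-(I_1+\dots+I_7).
\end{equation}
For $n=1$ we used $X_1\lesssim1$ in place of \eqref{Morawetz}.

\medskip
\noindent\emph{Step 2: the seven terms.} Since $P_lC_n=0$ for $l\in[n]$, the function $h_l$ contributes to $I_1$ only when $i=l$, and to $I_2$ only when $l\in\{i,j\}$. For $I_1$, integration by parts gives $\langle\Delta_lC_n,h_l\rangle=\langle C_n,\beta_lh_l\rangle=O(1)$ and
$$
-\langle\Delta_iC_n,MC_n\rangle=\|\sqrt M\,\nabla_iC_n\|^2-\frac12\big\langle C_n,(M\beta_i+2\sigma_i\cdot\nabla_iM)C_n\big\rangle .
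$$
The last bracket is $O(\sqrt N)$ by \eqref{mixed} with $g=|\beta_i|+|\sigma_i|$. As $\nu\sqrt N\le1$, we get
$$
-I_1\ge Y_n^2-O(n).
$$
For $I_2$, integration by parts, \eqref{mixed} with $\ell=2$, and \eqref{weights} give
$$
|\langle R_{ij}C_n,MC_n\rangle|=\frac12\big|\big\langle C_n^2,\tK_{ij}\cdot(\nabla_iM+\sigma_iM)\big\rangle\big|\lesssim X_n\Big\|(1+|\sigma_i|)\frac{|\tK_{ij}|}{\sqrt{w_{ij}}}\,C_n\Big\|\lesssim NX_n .
$$
The terms $\langle R_{ij}C_n,h_l\rangle$ with $l\in\{i,j\}$ fall under \eqref{Ra} or \eqref{Rb}. By \eqref{testbounds}, we conclude that
$$
|I_2|\lesssim n^2X_n(1+\eta Y_n).
$$
The other five terms are read off from \eqref{anypair} and \eqref{testbounds}:
\begin{align*}
|I_3|&\lesssim\nu\sqrt{nN}\le n&&\text{since }\langle\Delta_pC_{n+1},\psi\rangle=\langle C_{n+1},\beta_p\psi\rangle,\\
|I_4|&\lesssim n^2X_{n+1}(1+\eta Y_n)&&\text{by \eqref{Rb} and \eqref{Ra}},\\
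|I_5|&\lesssim n^2\eta\,Y_{n-1}X_n&&\text{by \eqref{Rc}},\\
|I_6|+|I_7|&\lesssim n(1+X_{n+2})&&\text{by \eqref{Ra}}.
\end{align*}
We integrate \eqref{energy} in time and use $0\le\langle MC_n,C_n\rangle\lesssim1$. With $Y_0=0$, this yields
\begin{equation}\label{recursion}
\begin{aligned}
\int_0^{t_N}(X_n^2+Y_n^2)\,dt\lesssim{}&n^2+n^2\int_0^{t_N}(X_n+X_{n+1}+X_{n+2})\,dt\\
&+n^2\eta\int_0^{t_N}(X_n+X_{n+1})(Y_{n-1}+Y_n)\,dt .
\end{aligned}
\end{equation}

\medskip
\noindent\emph{Step 3: the worst level.} Let $Z\ge1$ be the smallest number such that
$$
\int_0^{t_N}(X_n^2+Y_n^2)\,dt\le4^nZ^2\qquad\text{for all }1\le n\le n_0 .
$$
It is finite because $\Phi_N$ is $C^1$. For $n>n_0$, \eqref{mixed} with $g=\sqrt{w_{12}}$ gives $X_n\lesssim N\le2^n$. Therefore every $X$ and $Y$ on the right of \eqref{recursion} has norm $O(2^nZ)$ in $L^2(0,t_N)$. Dividing \eqref{recursion} by $4^n$ and maximizing over $n\le n_0$, we obtain
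$$
Z^2\lesssim Z+n_0^2\,\eta\,Z^2 .
$$
By \eqref{noise}, $n_0^2\eta\to0$. Hence $Z\lesssim1$ for large $N$.
\end{proof}

\section{Proof of Theorem \ref{theo-main}}\label{sec:proof}

The theorem is a consequence of the following property of the mean $C_0=\langle\Phi_N,1\rangle$.

\begin{proposition}\label{prop-mean}
If a dual sequence satisfies $C_0(t_N)\to0$, then $C_0(0)\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theo-main}, assuming Proposition \ref{prop-mean}]
It suffices to prove convergence along an arbitrary sequence $t_N\in(0,T]$. All densities below are evaluated at $t_N$. Let $E_N=\{f^{\otimes k}>F_{N,k}\}\subset\DD^k$ and $e_N=\int_{E_N}f^{\otimes k}$. Since $F_{N,k}$ has mass at most one,
\begin{equation}\label{TV}
\|F_{N,k}-f^{\otimes k}\|_{L^1}\le2\Big(e_N-\int_{E_N}F_{N,k}\Big).
\end{equation}
Let $G_N$ be the average of $1_{E_N}(z_{i_1},\dots,z_{i_k})$ over all $k$-tuples of distinct indices. Under $f^{\otimes N}$ it has mean $e_N$ and variance at most $k^2/N$, because disjoint tuples are independent. So the symmetric set $\Omega_N=\{G_N\ge e_N-N^{-1/4}\}$ satisfies $\int_{\Omega_N}f^{\otimes N}\to1$.

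Choose a symmetric $\phi_N\in C_c^\infty(\DD^N)$, with values in $[0,1]$, such that
$$
\int|\phi_N-1_{\Omega_N}|\,(F_N+f^{\otimes N})\le\frac1N .
$$
The dual sequence given by Proposition \ref{prop-dual} has $C_0(t_N)\to0$. Proposition \ref{prop-mean} and \eqref{dualineq} then show that $\int_{\Omega_N}F_N\to1$. Consequently,
$$
\int_{E_N}F_{N,k}=\int G_NF_N\ge(e_N-N^{-1/4})\int_{\Omega_N}F_N=e_N-o(1),
$$
and we conclude by \eqref{TV}.
\end{proof}

We turn to Proposition \ref{prop-mean}. Let $\bV(z_1,z_2)=(K(x_{12})-K[f](x_1))\cdot\sigma_1$ be the unregularized version of $V_{12}$. It is centered, by the definition of $K[f]$ and because $\int\nabla_vf\,dv=0$. Define
$$
(A\psi)(z)=\int_\DD\bV(z,z')\,\psi(z')f(t,z')\,dz',
$$
and let $A_j$ denote this operator acting on the $j$-th variable. The function $A\psi$ is centered. Moreover $A$ is bounded, since for one-particle functions \eqref{weights} gives
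$$
|\langle u,A\psi\rangle|\le\big\|\sqrt{w_{12}}\,u(z_1)\big\|\,\big\|w_{12}^{-1/2}\,\bV\psi(z_2)\big\|\lesssim\|u\|\,\|\psi\| .
$$
Against a fixed test function, only $I_6$ and $I_7$ matter in \eqref{hier}.

\begin{lemma}\label{lem-fixed}
Let $n\ge0$, let $J\subset[0,T]$ be a closed interval, and let $\psi\in C^1(J\times\BB^n)$ be centered and independent of $N$. Then
$$
\frac d{dt}\langle C_n,\psi\rangle=\Big\langle C_n,\Big(\cT+\sum_{j=1}^nA_j\Big)\psi\Big\rangle+\sqrt{(n+1)(n+2)}\,\langle C_{n+2},\psi\otimes\bV\rangle+o(1),
$$
where the error tends to zero in $L^1(J\cap[0,t_N])$.
\end{lemma}

\begin{proof}
Constants may now depend on $n$ and $\psi$. By \eqref{ibp} and \eqref{weights}, $|\langle R_{ij}u,\psi\rangle|\lesssim\|\sqrt{w_{ij}}\,u\|$ for all $i\ne j$. Integrating by parts also in $I_1$ and $I_3$, we find
$$
|I_1|+\dots+|I_5|\lesssim\sqrt\nu\,Y_n+\nu\sqrt N+N^{-1/2}(1+X_n+X_{n+1}),
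$$
which tends to zero in $L^1$ by \eqref{key}. In $I_6$ and $I_7$, \eqref{ibp} gives
$$
-\langle R_{pj}C_{[p]\setminus\{j\}},\psi\rangle=\langle C_{[p]\setminus\{j\}},V_{pj}\psi\rangle,\qquad-\langle R_{pq}C_{n+2},\psi\rangle=\langle C_{n+2},V_{pq}\psi\rangle .
$$
With $\bV$ in place of $V$, these are $\langle C_n,A_j\psi\rangle$ and $\langle C_{n+2},\psi\otimes\bV\rangle$. Making this replacement, and replacing the coefficients by their limits, costs at most a constant times
$$
(1+X_{n+2})\Big(\big\|w_{12}^{-1/2}(V_{12}-\bV)\big\|+N^{-1}\Big).
$$
The first factor is bounded in $L^2(0,t_N)$ by \eqref{key}. The second tends to zero in $L^2(0,T)$ by \eqref{domination} and dominated convergence, since $m(N)\to\infty$.
\end{proof}

Next we construct the pair corrector. For a function $H(t,z_1,z_2)$ on a time interval $J$, put
$$
\|H\|_*^2=\int_J\big\|w_{12}^{-1/2}H\big\|^2\,dt .
$$
By \eqref{weights}, $\|\bV\|_*\lesssim|J|^{1/2}$.

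\begin{lemma}\label{lem-W}
There is $\tau>0$ with the following property. For every interval $J=[s,s']\subset[0,T]$ of length at most $\tau$ and every $\kappa>0$, there is a centered $W\in C^1(J\times\BB^2)$ such that
$$
W(s)=0,\qquad\sup_{t\in J}\|W(t)\|\le\frac1{16},\qquad\big\|(\cT+A_1+A_2)W+\bV\big\|_*\le\kappa .
$$
\end{lemma}

\begin{proof}
Let $\xi(t)$ be a pair of independent Vlasov characteristics with initial law $f_0^{\otimes2}$, so that $\xi(t)$ has law $f(t)^{\otimes2}$. Integrating \eqref{Morawetz} along $\xi$ gives the almost sure bound
$$
\int_0^Tw_{12}(\xi(t))\,dt\lesssim1 .
$$
(To justify this at $x_{12}=0$, replace $|x_{12}|$ by $(|x_{12}|^2+r)^{1/2}$ in $\varphi$ and $w_{12}$, and let $r\downarrow0$.) Let $\cI H$ be the solution of $\cT u=H$, $u(s)=0$, obtained by integration along characteristics. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Duhamel}
\|\cI H(t)\|^2=\EE\Big|\int_s^tH(t',\xi(t'))\,dt'\Big|^2\le\EE\Big[\int_Jw_{12}\,dt'\int_J\frac{H^2}{w_{12}}\,dt'\Big]\lesssim\|H\|_*^2 .
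\end{equation}

Since $|P_iH|^2\le P_i(w_{12})P_i(H^2/w_{12})$, the projections $P_1,P_2$ are bounded for $\|\cdot\|_*$. The centered functions with $\|H\|_*<\infty$ therefore form a Hilbert space $\cH$, in which the functions $Q_1Q_2g$ with $g\in C_c^\infty(\RR\times\DD^2)$ are dense. The operator $\cI$ commutes with $P_1$ and $P_2$, because the flow transports $f$. By \eqref{Duhamel}, $(A_1+A_2)\cI$ maps $\cH$ to itself with norm $O(\sqrt\tau)$. For small $\tau$, the equation
$$
H+(A_1+A_2)\cI H=-\bV
$$
thus has a solution in $\cH$ with $\|H\|_*\lesssim\sqrt\tau$, and $\sup_J\|\cI H\|\le1/32$. It remains to take $W=\cI(Q_1Q_2g)$, with $Q_1Q_2g$ close enough to $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-mean}]
Fix $J=[s,s']$, $\kappa$ and $W$ as in Lemma \ref{lem-W}, and let $\rho=(\cT+A_1+A_2)W+\bV$ be the residual. For a fixed $L\ge1$ and $t\in J\cap[0,t_N]$, set
$$
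\Gamma(t)=\sum_{\ell=0}^L\gamma_\ell\,\langle C_{2\ell},W^{\otimes\ell}\rangle,\qquad\gamma_\ell=\frac{\sqrt{(2\ell)!}}{\ell!}\le2^\ell,
$$
where $W^{\otimes\ell}=W(z_1,z_2)\cdots W(z_{2\ell-1},z_{2\ell})$. Note that $\gamma_\ell\sqrt{(2\ell+1)(2\ell+2)}=(\ell+1)\gamma_{\ell+1}$. By Lemma \ref{lem-fixed} and the symmetry of $C_{2\ell}$, the derivative of the $\ell$-th term is
$$
\ell\gamma_\ell\,\big\langle C_{2\ell},W^{\otimes(\ell-1)}\otimes(\rho-\bV)\big\rangle+(\ell+1)\gamma_{\ell+1}\,\big\langle C_{2\ell+2},W^{\otimes\ell}\otimes\bV\big\rangle+o(1),
$$
the first bracket being absent for $\ell=0$. The terms containing $\bV$ telescope, and we are left with
$$
\Gamma'=\sum_{\ell=1}^L\ell\gamma_\ell\,\big\langle C_{2\ell},W^{\otimes(\ell-1)}\otimes\rho\big\rangle+(L+1)\gamma_{L+1}\,\big\langle C_{2L+2},W^{\otimes L}\otimes\bV\big\rangle+o(1).
$$
For $1\le\ell\le L+1$ and large $N$, Proposition \ref{prop-key} gives
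$$
\gamma_\ell\int_{J\cap[0,t_N]}\big|\big\langle C_{2\ell},W^{\otimes(\ell-1)}\otimes H\big\rangle\big|\,dt\le2^\ell\,16^{1-\ell}\,\|X_{2\ell}\|_{L^2(0,t_N)}\|H\|_*\lesssim2^{-\ell}\|H\|_* .
$$
Hence
$$
\limsup_{N\to\infty}\int_{J\cap[0,t_N]}|\Gamma'|\,dt\lesssim\kappa+L2^{-L}.
$$
Now $\Gamma(s)=C_0(s)$ because $W(s)=0$. On the other hand, Lemma \ref{lem-apriori} and $\Phi_N^2\le\Phi_N$ give
$$
|\Gamma(t)|\le\sum_{\ell\ge0}8^{-\ell}\,\|\Phi_N(t)\|\le2\sqrt{C_0(t)} .
$$
As $\kappa$ and $L$ are arbitrary, we conclude that
$$
C_0(s)\le2\sqrt{C_0(t)}+o(1),\qquad\text{uniformly for }t\in J\cap[0,t_N].
$$
Finally, divide $[0,T]$ into finitely many intervals of length at most $\tau$. Applying this inequality on each of them, going backward from $t_N$, we see that $C_0(t_N)\to0$ implies $C_0(0)\to0$.
\end{proof}

\end{document}
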